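# A sharp systolic inequality for Reeb flows on the three-sphere without Hopf links of index three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abbondandolo, Bramham, Hryniewicz and Salomão asked whether the systolic ratio is bounded among dynamically convex contact forms on the three-sphere. We prove a sharp bound when the binding $h$ of a disc-like global surface of section is not linked once by any orbit of index at most three. In this case the volume is at least $\min\{1,\frac14+\frac\sigma2\}\,T(h)^2$, where $\sigma$ is the least asymptotic rotation per return. The systolic ratio is therefore at most $4$ if $\sigma\ge0$, and at most $2$ if $\sigma\ge\frac12$. No integrability, symmetry or proximity to a Zoll form is assumed. The case of flows that carry a Hopf link of index three remains open.

## 1. Introduction

Let $\lambda$ be a contact form on $S^3$, and denote by $T(\gamma)$ the period of a closed Reeb orbit $\gamma$. The *systolic ratio* of $\lambda$ is
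$$\operatorname{sys}(\lambda)=\frac{\min_\gamma T(\gamma)^2}{\operatorname{vol}(\lambda)},\qquad \operatorname{vol}(\lambda)=\int_{S^3}\lambda\wedge d\lambda .$$
It is at most $1$ near the Zoll forms, but it is unbounded among tight forms [1], and even among Bott-integrable ones [12]. It is bounded on the boundaries of convex domains in $\mathbb R^4$ [24], although not by $1$ [13].

Hofer, Wysocki and Zehnder [15] introduced an intrinsic substitute for convexity. A form is *dynamically convex* if every closed orbit has Conley–Zehnder index at least $3$. Equivalently, every closed orbit has rotation number $\rho(\gamma)>1$. Both quantities are computed in a global frame of $\ker\lambda$, and the index is extended lower semicontinuously to degenerate orbits. Dynamically convex forms need not come from convex domains [5], so convex geometry does not control their volume.

In [2], Abbondandolo, Bramham, Hryniewicz and Salomão constructed dynamically convex forms with systolic ratio arbitrarily close to $2$, and raised the following problem.

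**Question.** Is the systolic ratio bounded among dynamically convex contact forms on $S^3$? Is it less than $2$?

The bound $2$ would follow from a conjecture of Hutchings on ECH capacities [18]. Boundedness is recorded as open in [17]. Hryniewicz and Salomão [16] recently proved that the closed orbits of a dynamically convex flow link positively. Since the volume is an average linking number, the Question calls for a quantitative form of this positivity.

### 1.1. Main results

We call a simple closed orbit $h$ a *disc binding* if it binds an open book with disc pages, and the flow on the blow-up of $S^3$ along $h$ is transverse to the pages up to the boundary. Every dynamically convex form has a disc binding of index $3$ [15, 10].

Consider the least number of turns that a vector in $\ker\lambda$ makes, in a global frame, during $n$ returns to a page. We divide it by $n$ and denote the limit by $\sigma=\sigma(\lambda,h)$; compare the constant $\kappa$ of [10].

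**Theorem 1.** *Let $\lambda$ be a contact form on $S^3$, and let $h$ be a disc binding with $\rho(h)<2$. Suppose that every closed orbit having linking number one with $h$ has index at least $4$. Then*
$$\operatorname{vol}(\lambda)\ \ge\ \min\Big\{1,\ \frac14+\frac{\sigma}{2}\Big\}\,T(h)^2 .$$

The hypotheses are $C^\infty$-open and place no restriction on the topological entropy. The constant cannot be improved.

**Theorem 2.** *For every $\sigma\in(-\frac12,\frac32]$ there are forms as in Theorem 1, with this value of $\sigma$, for which $\operatorname{vol}(\lambda)/T(h)^2$ is arbitrarily close to $\frac14+\frac\sigma2$. They are dynamically convex if $\sigma>\frac12$.*

These forms are variants of the examples in [2], which correspond to $\sigma\to\frac12$. For dynamically convex forms we obtain the following consequence.

**Corollary 3.** *Let $\lambda$ be nondegenerate and dynamically convex. Suppose either that $\sigma\ge0$ for a disc binding of index $3$, or that $\lambda$ lies in the $C^\infty$-interior of the set of dynamically convex forms. If no two orbits of index $3$ form a Hopf link, then $\operatorname{sys}(\lambda)\le4$.*

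**Remark.** This is a partial answer to the Question. We do not treat flows with a Hopf link of index three. The index hypothesis enters mainly through Lemma 3.2, and we do not know how to remove it.

The proof of Theorem 1 goes as follows. By Irie's equidistribution theorem, it suffices to bound from below the average linking number of a finite weighted collection of closed orbits. Nielsen–Thurston theory reduces this to the case of a pseudo-Anosov map. For such a map we minimize the average linking number over all periodic measures, and show that the minimum is attained.

At a minimizer, every periodic orbit links the measure at least as much as the measure links itself. We combine this with the pseudo-Anosov model of the minimizer. If that model has at least two prongs at the boundary, a Poincaré–Hopf formula gives the bound. If it has one prong, we use a determinant inequality over a skew field.

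### Organization of the paper

Section 2 collects the tools from surface dynamics. Section 3 constructs the minimizers, and Section 4 proves the two inequalities for pseudo-Anosov maps. Section 5 combines these into a statement about disc maps. In Section 6 we return to Reeb flows and prove the results above.

## 2. Background

### 2.1. Linking numbers

A *disc map* is a homeomorphism $f$ of the closed unit disc $D$, together with an isotopy $f_t$ from the identity to $f$. We require that $f$ extend to the circles of directions at its interior periodic points. Fixed and periodic points are interior points unless stated otherwise.

For $x\ne y$, let $w(x,y)$ be the total change of $\frac1{2\pi}\arg(f_t(y)-f_t(x))$ for $t\in[0,1]$. If $x$ and $y$ are fixed by $f^n$, put
$$W(x,y)=\frac1n\sum_{j=0}^{n-1}w(f^jx,f^jy).$$
This function is symmetric and $f$-invariant, and it depends only on the braid traced by the points. Adding a full turn to the isotopy adds $1$ to $W$.

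**Definition 2.1.** Let $r\ge\frac12$. A disc map is *$r$-admissible* if, for all distinct periodic points $x$ and $y$,

- **(A1)** $W(x,y)\ge-r$;
- **(A2)** $W(x,y)\ge0$ whenever $x$ is fixed.

**Notation.** Throughout the paper,
$$m=\tfrac14-\tfrac r2\in[-r,0].$$
We put $q(x)=m$ if $x$ is fixed, and $q(x)=-r$ otherwise. For a finitely supported invariant probability measure $\nu$, we define
$$Q(\nu)=\sum_{x\ne y}\nu(x)\nu(y)W(x,y)+\sum_x\nu(x)^2q(x).$$

### 2.2. Transverse foliations

Collapse $\partial D$ to a point $\infty$, so that $f$ acts on a sphere. We call a fixed point of this sphere map *non-negative* in either of two cases:

- It is an interior point, $f$ is a diffeomorphism near it, and the derivative has positive rotation number.
- It is a saddle, possibly $\infty$, with $k\ge1$ fixed unstable prongs and rotation number zero.

**Lemma 2.2.** *Suppose that the sphere map has finitely many fixed points and preserves a finite measure of full support. Set $W(\infty,\cdot)=0$. For every fixed point $x_0$ there is a fixed point $x_1$, which is not non-negative, such that*
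$$W(x_0,y)\ge W(x_1,y)\qquad\text{for all periodic } y\ne x_0,x_1 .$$
*If $x_0$ is non-negative and periodic points are dense, the inequality is strict for some $y$.*

*Proof.* By [3, 21] there are a set $X\ni x_0,\infty$ of fixed points and an isotopy fixing $X$, homotopic to the given one relative to $\infty$, with the following property. The complement of $X$ carries an oriented foliation, and every trajectory in this complement is homotopic there, with fixed ends, to a positively transverse path. We choose the convention in which such paths turn counterclockwise around finite sources.

Because of the invariant measure, the foliation is gradient-like [21]. This means that every leaf joins two points of $X$, no chain of leaves closes up, and a leaf issues from every point of $X$ that is not a sink.

A non-negative point is not a sink [22, 23]. In the first case, a sink would force the local rotation numbers to be at most zero. In the second case, the index of the foliation equals the Lefschetz index $1-k\neq1$.

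Follow a chain of leaves from $x_0$ to a sink $x_1$. If $y\notin X$ has period $n$, its closed trajectory has intersection number $n(W(x_0,y)-W(x_1,y))$ with this chain. By transversality this number is non-negative, and it is positive when $y$ is close enough to a given point on one of the leaves. If $y\in X$, both linking numbers vanish. ∎

### 2.3. Nielsen–Thurston theory

We refer to [4, 8, 20] for this material. Let $P$ be a finite invariant set of a disc map $f$, with at least two points. The outermost canonical reduction curves of $f$ relative to $P$ bound discs. The *blocks* of $P$ are its intersections with these discs, together with its remaining single points.

Collapsing each of these discs in the Nielsen–Thurston representative gives the *outer map* $F$. It has a marked set $\bar P$ of $b\ge2$ points, one for each block. If $x$ and $y$ lie in different blocks, then $W_f(x,y)=W_F(\bar x,\bar y)$.

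The outer map is either a rigid rotation or pseudo-Anosov. In the second case we take $\partial D$ to be the circle of directions at $\infty$. We denote by $\alpha\in\mathbb Q$ the rotation number of $F$ on $\partial D$, as determined by the isotopy.

In the pseudo-Anosov case, $k\ge1$ denotes the number of prongs at $\infty$, so that $k\alpha\in\mathbb Z$. At a marked or singular interior point $s$, we write $k_s$ for the number of prongs and $t_s$ for their rotation number per iterate. Only marked points can have $k_s=1$.

We use the following standard form of isotopy stability.

**(N)** *Let $x\notin P$ be a fixed point of the Nielsen–Thurston representative. Suppose that $x$ is interior to a pseudo-Anosov piece, or is the centre of a non-trivially rotating piece. Then $f$ has a fixed point $x'\notin P$ such that $P\cup\{x'\}$ traces the same braid as $P\cup\{x\}$.*

Indeed, such a point lies in an essential, non-peripheral Nielsen class.

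**Lemma 2.3.** *Let $f$ be $r$-admissible, with outer map $F$ relative to $P$.*

1. *If $F$ is a rotation, then $\alpha\ge0$.*
2. *If $F$ is pseudo-Anosov, then it is $r$-admissible. Moreover, for each unmarked periodic point $y$ of $F$ there is a periodic point $y'\notin P$ of $f$ with $W_f(x,y')=W_F(\bar x,y)$ for all $x\in P$.*

*Proof.* We first show that an invariant reduction disc contains a fixed point that either belongs to $P$ or is as in (N). Descend through invariant reduction discs until a fixed point of $P$ is found, or a piece with no invariant inner boundary component or puncture is reached. If this piece has finite order, take its centre. If it is pseudo-Anosov, collapse its boundary components. The resulting sphere map has Lefschetz number $2$ and all its indices are at most $1$, so it has a second fixed point.

Suppose that $F$ is pseudo-Anosov and that $x$ is a fixed point of $F$. By (N) and the preceding paragraph, $x$ is represented by a fixed point $x'$ of $f$, whether or not $x$ is marked. Let $y\neq x$ have period $n$. If $y$ is marked, take $y'$ in its block. Otherwise obtain $y'$ by applying (N) to $f^n$ and $P\cup\{x'\}$. In both cases $W_F(x,y)=W_f(x',y')$, which gives (A2). The same argument for iterates gives (A1). The last assertion is (N) for $f^n$ and $P$.

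If $F$ is a rotation, let $x$ be its centre, or any marked point if $\alpha\in\mathbb Z$. Represent $x$ by a fixed point $x'$ as before, and take $y'\in P$ in another block. Then $\alpha=W_f(x',y')\ge0$. ∎

## 3. Minimizing the average linking number

In this section, $F$ is a pseudo-Anosov disc map with marked set $\bar P$. We express its linking numbers through a Markov partition, and deduce that the average linking number has a periodic minimizer.

### 3.1. Coding

Choose a Markov partition with all marked and singular points on the boundaries of its rectangles. Parametrize each rectangle by a positively oriented square whose horizontal direction is unstable.

Each edge $e$ of the transition graph corresponds to a vertical strip $V_e$ that is mapped onto a horizontal strip. This map either preserves both coordinate orders or reverses both. The edge shift is mixing, and the coding map $\pi$ is finite-to-one. Let $\mathcal P$ be the disjoint union of the set of periodic sequences and $\bar P$. We put $\pi(p)=p$ for $p\in\bar P$.

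Two distinct periodic sequences that currently lie in the same rectangle have different heights. Their order is decided by the last time at which their edges differed. To see that it is strict, suppose the heights were equal. Just after that time, they would lie on a horizontal line interior to a rectangle. At all earlier times they would lie on horizontal sides, which contradicts periodicity.

We call such a pair an *inversion* if the two current edges differ and the point on the right is the lower one.

**Lemma 3.1.** *There is a symmetric function $c$ on pairs in $\mathcal P$, not defined at the pairs $(p,p)$ with $p\in\bar P$, with the following properties. Here $\mathsf W(\xi,\eta)$ denotes the average of $c$ along the orbit of the pair $(\xi,\eta)$.*

1. *The function $c$ is the sum of $\frac12\mathbf 1_{\rm inversion}$ and a rational number that depends only on the two current edges or marked points.*
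2. *If $\pi\xi$ and $\pi\eta$ are distinct and finite, then $\mathsf W(\xi,\eta)=W(\pi\xi,\pi\eta)$.*
3. *Given a periodic sequence $\eta$ and a finite set $\Xi\subset\mathcal P$, there are periodic sequences $\eta_N$ such that $\pi\eta_N$ leaves every finite set, and $\mathsf W(\xi,\eta_N)\to\mathsf W(\xi,\eta)$ for all $\xi\in\Xi$.*
4. *Let $\eta$ be a periodic sequence. If $\pi\eta=p\in\bar P$, then $\mathsf W(p,\eta)=t_p$. If $\pi\eta=\infty$, then $\mathsf W(\xi,\eta)=\alpha$ for all $\xi$.*

*Proof.* Choose continuous lifts $\theta(x,y)\in\mathbb R$ of $\frac1{2\pi}\arg(y-x)$ on the following simply connected sets:

- each product of two different factors, a factor being an open rectangle or a marked point;
- for each open rectangle, the set of pairs of distinct points in it such that $y$ is not directly to the right of $x$.

The number $n(x,y)=w(x,y)-\theta(Fx,Fy)+\theta(x,y)$ is an integer. Put $c(x,y)=\frac12(n(x,y)+n(y,x))$.

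For $e\ne e'$, the function $\theta(Fx,Fy)$ is continuous on the interior of $V_e\times V_{e'}$. If the two strips lie in different rectangles, $c$ is therefore constant there. The same holds when one factor is a marked point.

If the strips lie in the same rectangle, with $V_e$ on the left, then $\theta(y,x)$ is continuous. The function $\theta(x,y)$ jumps by $1$ as $y$ passes from above $x$ to below $x$. Finally, on $V_e\times V_e$ the function $c$ is constant on the connected set where $y$ is above $x$. By symmetry it takes the same value where $y$ is below $x$.

This is the formula in (1). We use it to define $c$ on $\mathcal P$, including on pairs of equal sequences.

The lifts $\theta$ extend continuously to pairs in the closed squares whose images are distinct and finite, provided the heights differ when the squares agree. They telescope along a periodic pair, which proves (2).

For (3), let $\eta_N$ follow $\eta$ for $N$ steps and then make a detour of bounded length. Choose its length to be a multiple of all the periods involved. By (1), $c$ depends on the past only when the current edges differ, and then only on the last common period. Hence the sums defining $\mathsf W(\xi,\eta_N)$ and $\mathsf W(\xi,\eta)$ differ in boundedly many terms.

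For (4), note that $\eta$ lies on a side of its square, which is contained in a prong. We may evaluate $c$ at points tending to $\pi\eta$ along this side. This gives the rotation number $t_p$ of the prong in the first case. In the second case it gives $\alpha$, provided $\pi\xi$ is finite. The case $\pi\xi=\infty$ then follows from (3). ∎

**Lemma 3.2.** *If $F$ satisfies (A2), then $\alpha>0$.*

*Proof.* By the Lefschetz formula, $F$ has a fixed point $x\neq\infty$. By Lemma 3.1, $\alpha$ is a limit of numbers $W(x,y_N)\ge0$.

Suppose that $\alpha=0$. Then $\infty$ is non-negative. Lemma 2.2 with $x_0=\infty$ gives a finite fixed point $x_1$ and a periodic point $y$ with $W(x_1,y)<0$. This contradicts (A2). ∎

### 3.2. Periodic minimizers

The next proof uses a reordering argument of the kind familiar from Aubry–Mather theory.

**Proposition 3.3.** *Let $F$ be $r$-admissible, with $r$ rational. Suppose that $Q(\bar\nu)<m$ for some invariant probability measure $\bar\nu$ on $\bar P$. Then there are a number $a<m$, an invariant probability measure $\nu$ with finite support $P'\subset\operatorname{int}D$, and diagonal values $W(x,x)\ge q(x)$ for $x\in P'$, such that:*

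1. *$\sum_x\nu(x)W(x,y)\ge a$ for every periodic point $y$, with equality for $y\in P'$;*
2. *$\sum_{x,y\in B}\nu(x)\nu(y)W(x,y)\ge a\,\nu(B)^2$ for every invariant subset $B\subset P'$.*

*Proof.* Put $c(p,p)=q(p)$ for $p\in\bar P$. For a finitely supported invariant probability measure $\mu$ on $\mathcal P$, let
$$\mathsf Q(\mu)=\sum_{\xi,\eta}\mu(\xi)\mu(\eta)\mathsf W(\xi,\eta)=\sum_{\xi,\eta}\mu(\xi)\mu(\eta)c(\xi,\eta).$$

**Step 1: The minimum is attained.** Let $\mathbf m$ be the vector of masses that $\mu$ gives to the edges and to the marked points. It lies in the compact rational polytope defined by non-negativity, total mass one and conservation of mass. By Lemma 3.1(1), there is a rational quadratic form $\mathsf Q_0$ with $\mathsf Q(\mu)\ge\mathsf Q_0(\mathbf m)$. Equality holds if the support of $\mu$ contains no inversion.

The form $\mathsf Q_0$ has a rational minimizer on the polytope. Indeed, take any minimizer, and the face that contains it in its relative interior. The critical points on the affine hull of this face form a rational affine subspace, and $\mathsf Q_0$ is constant on it.

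It remains to realize a rational vector $\mathbf m$ without inversions. Clear denominators and place the corresponding number of ordered strands along each edge. The order is transported according to the sign of the edge. In each rectangle, list the incoming strands from bottom to top and the outgoing strands from left to right, and join the two lists in order. This produces periodic sequences with the prescribed edge masses.

Suppose one strand precedes another in a rectangle. Following both backwards until their edges differ shows that the first sequence is not higher than the second. So there is no inversion.

Hence $\mathsf Q$ has a minimizer $\mu$. Its value $a$ satisfies $a\le Q(\bar\nu)<m\le0$.

**Step 2: First variation.** Taking convex combinations of $\mu$ with the measure on any periodic orbit gives
$$\sum_\xi\mu(\xi)\mathsf W(\xi,\eta)\ge a\qquad\text{for all }\eta\in\mathcal P.$$
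The $\mu$-average of the left side is $a$, so equality holds on the support of $\mu$. If $\pi\eta=\infty$, the left side equals $\alpha>0$. Thus $\nu=\pi_*\mu$ is supported in $\operatorname{int}D$.

**Step 3: Diagonal values.** Define $W(x,x)$ as the $\mu\times\mu$-average of $\mathsf W$ over the pairs lying above $x$. Assertion (1) follows from Step 2 and Lemma 3.1(2). Assertion (2) follows by comparing $\mu$ with its normalized restriction to $\pi^{-1}(B)$.

Let $\xi$ and $\eta$ lie above $x$. If both are the marked point $x$, then $\mathsf W(\xi,\eta)=q(x)$. Otherwise we may assume that $\eta$ is a sequence, and then $\mathsf W(\xi,\eta)=\lim W(x,\pi\eta_N)$. This limit is at least $-r$, and it is at least $0$ if $x$ is fixed. Hence $W(x,x)\ge q(x)$. ∎

## 4. Two inequalities for pseudo-Anosov maps

We now bound the boundary rotation number $\alpha$ in terms of linking numbers. Let $F$ be a pseudo-Anosov disc map with $b$ marked points, and let $\nu$ be an invariant probability measure on them. For a periodic point $y$, put
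$$E(y)=\sum_{p\in\bar P,\ p\ne y}\nu(p)W(p,y).$$
Throughout this section we assume that
$$E(y)\ge a\quad\text{for every unmarked periodic point }y. \tag{4.1}$$
By Lemma 3.1, this implies
$$\sum_p\nu(p)\mathsf W(p,\eta)\ge a\quad\text{for every periodic sequence }\eta. \tag{4.2}$$
In particular, $E(p)+\nu(p)t_p\ge a$ at every marked point $p$.

### 4.1. Counting prongs

**Proposition 4.1.** *Suppose that $F$ satisfies (A1), and that $E(p)\le a+r\nu(p)$ at every marked point. Then*
$$k\alpha\le(k+2)a+2r.$$

*Proof.* Let $Z$ be the set of finite marked or singular points. The Euler–Poincaré formula reads $\sum_{s\in Z}(2-k_s)=k+2$. We claim that, for every $p\in Z$,
$$k_pt_p=\sum_{s\in Z,\ s\ne p}(2-k_s)W(s,p)-k\alpha. \tag{4.3}$$

To prove this, we may pass to an iterate that fixes all prongs. The unstable line field is invariant. Twice its angle therefore defines a circle-valued map on the exterior of the closed braid traced by $Z$. This map has degree $2-k_s$ around $s$, so its cohomology class is
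$$\sum_{s\in Z}(2-k_s)\frac{d\arg(z-F_t(s))}{2\pi}+C\,dt$$
for some constant $C$.

Evaluate this class on the loop that follows a prong at $\infty$. We get $2\alpha=(k+2)\alpha+C$, so $C=-k\alpha$. Evaluating it on the loop that follows a prong at $p$ gives
$$2t_p=(2-k_p)t_p+\sum_{s\ne p}(2-k_s)W(s,p)+C,$$
which is (4.3).

Multiply (4.3) by $\nu(p)$ and sum over $p$. With $\nu(s)=0$ at unmarked points, the result is
$$k\alpha=\sum_{s\in Z}\Big[(2-k_s)\big(E(s)+\nu(s)t_s\big)-2\nu(s)t_s\Big].$$
By (A1) and Lemma 3.1, we have $t_s\ge-r$ at marked points.

If $k_s\ge2$, then (4.1) and (4.2) bound the summand by $(2-k_s)a+2r\nu(s)$. If $k_s=1$, then $s$ is marked, and the summand is $E(s)-\nu(s)t_s\le a+2r\nu(s)$. Summing these bounds proves the proposition. ∎

### 4.2. A determinant inequality

Proposition 4.1 is too weak for our purposes when $k=1$. For that case we use the Fox calculus formula for the Reidemeister trace [7]. We combine it with a valuation on a skew field, as in the theory of higher-order Alexander polynomials [14].

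**Proposition 4.2.** *If $\alpha\in\mathbb Z$, then*
$$\alpha+(b-2)a\le\sum_{p\in\bar P}E(p).$$

*Proof.* **Step 1: Setup.** Passing to an iterate multiplies both sides by the same factor, so we may assume that the marked points are fixed. Removing a full turn from the isotopy lowers $\alpha$ and $a$ by $1$, and lowers $E(p)$ by $1-\nu(p)$. It therefore lowers both sides by $b-1$. So we may assume that $\alpha=0$ and that the isotopy fixes a point $*\in\partial D$.

Let $\Sigma$ be the disc blown up at the marked points, and put $G=\pi_1(\Sigma,*)$. Let $\varphi$ be the pure braid automorphism of $G$ induced by $F$. Let $\ell:G\to\mathbb R$ be the homomorphism that sends the meridian of $p$ to $\nu(p)$. Then $\ell\circ\varphi=\ell$. For a matrix $J$ over $\mathbb ZG$, let $v(J)$ be the least value of $\ell$ on the group elements that occur in its entries.

Choose a basis $g_1,\dots,g_b$ of $G$ in which $g_b$ is the outer boundary loop. The Fox Jacobian of $\varphi^n$ has last row $(0,\dots,0,1)$. Let $J_n$ be its upper left block of size $b-1$. The chain rule gives $J_n^{-1}=\varphi^n(J_{-n})$, so $v(J_n^{-1})=v(J_{-n})$.

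**Step 2: $v(J_n)\ge na-C$ for $n\geq1$.** On the universal cover of $\Sigma$, consider a branch of the function
$$H(z)=\frac1{2\pi}\sum_p\nu(p)\arg(z-p).$$
It satisfies $H(gz)=H(z)+\ell(g)$. Let $\tilde F$ be the lift of $F$ that fixes the base point. Then
$$H(\tilde Fz)-H(z)=\sum_p\nu(p)w(p,z).$$

Up to a bounded error, the sum of these increments along an orbit segment is the sum of the edge weights $\sum_p\nu(p)c(p,e)$ along a path in the transition graph. By (4.2), every cycle in this graph has mean weight at least $a$. Hence $H\circ\tilde F^n\ge H+na-C$.

The lift of the loop $F^n(g_i)$ therefore stays in $\{H\ge na-C\}$, after enlarging $C$. An equivariant map to the Cayley tree of $G$ sends this lift to a path that contains the reduced path from $1$ to $\varphi^n(g_i)$. The Fox derivatives of $\varphi^n(g_i)$ are supported on the vertices of that reduced path. This proves the estimate.

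**Step 3: $v(J_n^{-1})\le0$.** By [7], the Reidemeister trace of $F^{-n}$ on $\Sigma$ is $1$ minus the trace of the Fox Jacobian. It thus equals $-\operatorname{tr}J_{-n}$, read modulo twisted conjugacy.

The coefficient of the class of $1\in G$ is the index of the Nielsen class of $*$. This class consists of the fixed points on $\partial D$, and its index is $-k\ne0$ [20]. So some element twisted conjugate to $1$ occurs in $J_{-n}$. The homomorphism $\ell$ vanishes on this element.

**Step 4: The determinant.** Order $G$ first by $\ell$, and then by any bi-invariant order. The Malcev–Neumann series for this order form a skew field containing $\mathbb ZG$, and $v$ extends to a valuation on it [6].

Row and column operations over the valuation ring turn $J_n$ into a diagonal matrix with entries $d_1,\dots,d_{b-1}$. We have
$$v(J_n)=\min_i v(d_i),\qquad v(J_n^{-1})=-\max_i v(d_i).$$
Steps 2 and 3 therefore give
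$$\sum_iv(d_i)\ge(b-2)(na-C). \tag{4.4}$$

The left side of (4.4) is the valuation of the Dieudonné determinant of the full Fox Jacobian. Since $\operatorname{Aut}(G)$ is generated by Nielsen moves, this Jacobian is a product of elementary matrices and monomial matrices with entries in $\pm G$. The valuation can thus be computed after the substitution $g\mapsto t^{\ell(g)}$. It is the exponent of $t$ in the ordinary determinant.

This exponent is a homomorphism on the pure braid group. The standard generator that twists $p$ and $p'$ once counterclockwise conjugates their meridians by the loop enclosing both. Its exponent is $\nu(p)+\nu(p')$. Consequently,
$$\sum_iv(d_i)=n\sum_{\{p,p'\}}\big(\nu(p)+\nu(p')\big)W(p,p')=n\sum_pE(p).$$
Divide (4.4) by $n$ and let $n\to\infty$. ∎

## 5. A lower bound for disc maps

This section proves the topological statement behind Theorem 1. We first deal with outer maps of finite order.

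**Lemma 5.1.** *Let $F$ be a rotation by $\alpha\ge0$. Let $\nu$ be an invariant probability measure with finite support of at least two points. Let $u$ and $u'$ be the sums of $\nu(p)^2$ over the fixed and the non-fixed points, respectively. Then $u<1$, and*
$$\alpha(1-u-u')-ru'\ge m(1-u).$$

*Proof.* Since the support has at least two points, $u<1$. If $\alpha\in\mathbb Z$, then $u'=0$, and the claim follows from $\alpha\ge0\ge m$.

Otherwise, let $n\ge2$ be the denominator of $\alpha$, so that $\alpha\ge1/n$. Only the centre is fixed, and all other orbits have $n$ points. Hence $u'\le(1-\sqrt u)^2/n\le(1-u)/n$. The left side is thus at least $(1-u)\,g(1/n)$, where $g(x)=(1-r)x-x^2$. The function $g$ is concave, with $g(0)=0\ge m$ and $g(\frac12)=m$. ∎

**Theorem 5.2.** *If $f$ is $r$-admissible, then $Q(\nu_0)\ge m$ for every invariant probability measure $\nu_0$ with finite support in $\operatorname{int}D$.*

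*Proof.* By continuity in $r$, we may increase $r$ and assume that it is rational.

**Step 1: Reduction to a pseudo-Anosov map.** We use induction on the size of the support $P$. If $P$ is a single point, then $Q(\nu_0)=m$.

Otherwise, let $F$ be the outer map and $\bar\nu$ the induced measure on $\bar P$. The pairs inside an invariant block $B$ contribute at least $m\,\nu_0(B)^2$ to $Q(\nu_0)$, by induction. The pairs inside any other block $B$ contribute at least $-r\,\nu_0(B)^2$, by (A1). Hence $Q(\nu_0)\ge Q(\bar\nu)$.

If $F$ is a rotation, Lemmas 2.3 and 5.1 give $Q(\bar\nu)\ge m(1-u)+mu=m$. So we may assume that $F$ is pseudo-Anosov. It is $r$-admissible by Lemma 2.3.

**Step 2: Passing to a minimizer.** Suppose that $Q(\bar\nu)<m$. Take $a<m$, $\nu$ and $P'$ from Proposition 3.3. Then
$$a=\sum_{x,y\in P'}\nu(x)\nu(y)W(x,y).$$
If $P'$ were a single point $x$, we would have $a\ge q(x)=m$. So $P'$ has at least two points. Let $F'$ be the outer map of $F$ relative to $P'$. From now on, $\alpha$, $k$, $b$ and $E$ refer to $F'$ and the measure induced by $\nu$.

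If $F'$ is a rotation, then Lemma 2.3, Lemma 5.1 and Proposition 3.3(2) give $a\ge m(1-u)+au$. This contradicts $a<m$. So $F'$ is pseudo-Anosov.

By Lemma 2.3 and Proposition 3.3(1), $F'$ is $r$-admissible and satisfies (4.1). Lemma 3.2 then gives $k\alpha\ge1$.

Now apply the equality in Proposition 3.3(1) to a point of a block $p$. The other blocks contribute $E(p)$, and the block itself contributes at least $-r\nu(p)$. Thus
$$E(p)\le a+r\nu(p). \tag{5.1}$$

**Step 3: Conclusion.** If $k\ge2$, Proposition 4.1 gives
$$a\ge\frac{1-2r}{k+2}\ge\frac{1-2r}{4}=m.$$
If $k=1$, then $\alpha$ is a positive integer. Proposition 4.2 and (5.1) give $1+(b-2)a\le ba+r$, so
$$a\ge\frac{1-r}2>m.$$
Both cases contradict $a<m$. ∎

## 6. Reeb flows

We now apply Theorem 5.2 to return maps, and then construct the extremal examples.

### 6.1. The return map

Let $h$ be a disc binding, normalized so that $T(h)=1$. Identify the blow-up of $S^3$ along $h$ with $D\times\mathbb R/\mathbb Z$. We do this so that the pages are the discs $D\times\{t\}$, and the circles $\{z\}\times\mathbb R/\mathbb Z$ with $z\in\partial D$ are meridians of $h$.

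The reparametrized flow is a smooth isotopy $\phi_t$ of $D$. The map $\phi_1$ preserves the restriction $\omega$ of $d\lambda$, which is a probability measure of full support. Define a disc map by
$$f_t=e^{-2\pi it}\phi_t .$$

Along a meridian, the product frame turns once relative to a global frame of $\ker\lambda$. The rotation of tangent vectors under $f_t$ is therefore their rotation in the global frame, minus two turns per return. This has three consequences.

- Fixed points of $f$ correspond to orbits that link $h$ once. Their index with respect to $f_t$ is their Conley–Zehnder index minus $4$.
- Let $\Theta_n$ be the least rotation of a tangent vector over $n$ iterates of $f$. This sequence is superadditive, and $\sigma-2=\lim\Theta_n/n=\sup\Theta_n/n$.
- The winding of two points equals the rotation of a tangent vector somewhere on the segment joining them [9]. Hence $w$ is bounded, and $W\ge\sigma-2$.

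Moreover, the boundary rotation number of $\phi_1$ is $1/(\rho(h)-1)$. So $\rho(h)<2$ means that $f$ has positive boundary rotation number.

Irie [19] proved that, for a $C^\infty$-generic contact form, there are positive combinations of closed orbits that converge to $d\lambda$ as currents. We call $\lambda$ *generic* if it has this property and is nondegenerate. Intersecting with a page then gives finitely supported invariant probability measures $\nu_j$ on $\operatorname{int}D$ that converge weakly to $\omega$.

The next lemma is a version of the formula of Fathi and Gambaudo–Ghys [11].

**Lemma 6.1.** *If $\lambda$ is generic, then $\operatorname{vol}(\lambda)=1+\lim_jQ(\nu_j)$.*

*Proof.* Let $O$ be a periodic orbit of $f$, corresponding to a Reeb orbit $\gamma$. Consider the closed form $\beta=\frac1{2\pi}\sum_{x\in O}d\arg(z-\phi_t(x))$ on the complement of $\gamma$. Integrating along flow lines, and then applying Stokes' theorem, gives
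$$\sum_{x\in O}\int_D\big(1+w(x,y)\big)\,\omega(y)=\int\beta\wedge d\lambda=T(\gamma).$$
There is no boundary term at $h$, because $\beta$ has zero period on its meridians.

The number $T(\gamma)$ is the sum of the return time over $O$, and the integral of the return time against $\omega$ is the volume. Averaging against $\nu_j$ and passing to the limit gives
$$\operatorname{vol}(\lambda)=1+\iint w\;\omega\otimes\omega .$$
The function $w$ is bounded and continuous off the diagonal, and the diagonal has zero measure for $\omega\otimes\omega$. Since each $\nu_j$ is invariant, $Q(\nu_j)$ converges to this double integral. ∎

### 6.2. Proofs of Theorem 1 and Corollary 3

*Proof of Theorem 1.* **Step 1: Reduction to generic forms.** First perturb $\lambda$ so that $h$ remains a closed orbit and becomes nondegenerate. Then perturb it to a generic form, and move the continuation of $h$ back to $h$ by a diffeomorphism close to the identity. The blown-up flows converge smoothly, so $h$ remains a disc binding with the same pages, and $\rho(h)<2$.

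The index hypothesis also persists. Otherwise, fixed points of negative index with respect to the perturbed isotopies would converge to a fixed point of $f$. An interior limit is excluded by the lower semicontinuity of the index. A boundary limit is excluded because its derivative has positive rotation number.

Finally, $\sigma$ is lower semicontinuous, being a supremum of continuous functions. It therefore suffices to treat generic $\lambda$.

**Step 2: Admissibility.** Put $r=\max\{\frac12,2-\sigma\}$, so that (A1) holds. The interior fixed points of $f$ are finite in number and nondegenerate, and their indices with respect to $f_t$ are at least zero. Each of them either has positive rotation number, or is a saddle with rotation number zero. They are thus all non-negative.

In Lemma 2.2 we must then have $x_1=\infty$. This gives (A2).

**Step 3: Conclusion.** By Theorem 5.2 and Lemma 6.1,
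$$\operatorname{vol}(\lambda)\ge1+m=\frac54-\frac r2=\min\Big\{1,\ \frac14+\frac\sigma2\Big\}.\qquad∎$$

*Proof of Corollary 3.* Let $h$ be a disc binding of index $3$. It is nondegenerate, so $\rho(h)<2$. An orbit that links $h$ once is a one-strand braid around $h$, and so forms a Hopf link with it. Such an orbit therefore has index at least $4$. If $\sigma\ge0$, we apply Theorem 1.

In the other case, the generic approximations in Step 1 are dynamically convex. Apply Lemma 2.2 to $f^n$, with $2n$ full turns added to its isotopy. All interior fixed points then have positive rotation number, so $W\ge-2$ for every pair of distinct periodic points. Steps 2 and 3 now apply with $r=2$, and give $\operatorname{vol}(\lambda)\ge\frac14T(h)^2$. ∎

### 6.3. Proof of Theorem 2

We adapt the construction of [2]. Start with the ellipsoid whose axes $h$ and $z$ have periods $1$ and $\frac32$. Its volume is $\frac32$, and $\rho(h)=\frac53$, $\rho(z)=\frac52$. Every other orbit has period $3$ and rotation number $5$, and links $h$ twice. The orbit space is a sphere of area $\frac12$ with two cone points.

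Choose a disc of area $A<\frac12$ in the orbit space that avoids the cone points. Over it, the contact form can be written as
$$3\,dt+u\,d\vartheta,\qquad u\in[0,A],\quad t,\vartheta\in\mathbb R/\mathbb Z .$$
After adding a flow-invariant function to the page coordinate, we may assume that this coordinate equals $2t$ on the solid torus.

Put $K=5-2\sigma\in[2,6)$. Choose a function $H(u)$ that vanishes near $A$, with $0\le H'\le K$ everywhere and $H'=K$ near $0$. On the solid torus, replace the form by
$$(3+H(u))\,dt+u\,d\vartheta .$$
This is a contact form, since $3+H-uH'\ge3-KA>0$. Its Reeb field is a positive multiple of $\partial_t-H'\partial_\vartheta$, so $h$ is still a disc binding. The only orbit that links $h$ once is $z$, which has index $5$.

In the solid torus, tangent vectors rotate asymptotically by $5-H'$ turns every two returns. The least rotation per return is therefore $(5-K)/2=\sigma$. If $\sigma>\frac12$, every closed orbit has rotation number greater than $1$, so the form is dynamically convex.

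The volume of the new form is
$$\frac32+\int_0^A(H-uH')\,du=\frac32+2\int_0^AH\,du .$$
As $A\to\frac12$ and $H\to-K(A-u)$, it tends to $\frac32-\frac K4=\frac14+\frac\sigma2$. ∎
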